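\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}\newcommand{\fs}{\mathfrak s}
\newcommand{\fii}{\mathfrak i}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dor}[2]{[\![#1,#2]\!]}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
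\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Jacobi--Lie models and plane-parallel waves\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plane-parallel waves have appeared in many three- and four-dimensional examples of Jacobi--Lie T-plurality. We explain this for all Type 1 algebras in all dimensions. Consider a Lorentzian Jacobi--Lie model without spectators that solves the Supergravity Equations with a dilaton flux $F_A$ depending only on the scale factor. We prove that it is plural to a plane wave whose fronts are the level sets of the scale factor if and only if $\cH^{AB}Z_AZ_B=\cH^{AB}Z_AF_B=0$. The model then has a covariantly constant null vector. It is itself a plane wave in three dimensions, and whenever an associated Drinfel'd double is nilpotent.

The proof uses a reduction of Jacobi--Lie T-plurality to Poisson--Lie T-plurality with one additional spectator. The reduction also proves the transformation rule for fluxes depending on the scale factor, shows that every warping function of the spectators is admissible, and completes the list of isomorphisms among six-dimensional Type 1 bialgebras.
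\end{abstract}

\tableofcontents

\section{Introduction}

Plane waves are among the few curved string backgrounds known to all orders in $\alpha'$ \cite{AK,HS,T94}. Duality transformations produce them remarkably often, for instance as non-Abelian duals of flat space \cite{HP14}. Petr and Hlavat\'y \cite{PH} found that they also dominate among the solutions generated by Jacobi--Lie T-plurality in low dimensions. The purpose of this paper is to find the reason, and the precise extent of this phenomenon.

The backgrounds we consider consist of a metric $\cG$, a two-form $\cB$ with torsion $H=d\cB$, and a dilaton $\Phi$. They are subject to the Supergravity Equations
\begin{align}
0&=R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}+2\nabla_\mu\nabla_\nu\Phi,\label{sg1}\\
0&=-\tfrac12\nabla^\rho H_{\rho\mu\nu}+\nabla^\rho\Phi\,H_{\rho\mu\nu},\label{sg2}\\
0&=R-\tfrac1{12}H_{\rho\sigma\tau}H^{\rho\sigma\tau}+4\nabla^2\Phi-4(\nabla\Phi)^2.\label{sg3}
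\end{align}
By a \emph{plane wave} we mean a possibly flat background of the form
\begin{equation}\label{pw}
\begin{gathered}
ds^2=2\,du\,dv+K_{ik}(u)z^iz^k\,du^2+d\vec z^{\,2},\\
H=\beta_{ik}(u)\,du\wedge dz^i\wedge dz^k,\qquad \Phi=\Phi(u).
\end{gathered}
\end{equation}
For such fields only the $uu$ component of \eqref{sg1} is non-trivial, and the higher $\alpha'$ corrections vanish \cite{AK,HS,T94}.

Poisson--Lie T-duality and plurality \cite{KS,vU} relate sigma models built from the same Drinfel'd double. A version based on Jacobi--Lie bialgebras was proposed in \cite{RS}. Fern\'andez-Melgarejo and Sakatani \cite{FS} formulated it in terms of Leibniz algebras DD$^+$. Their backgrounds contain a scale factor $e^{-2\Delta}$ governed by a vector $Z_A$, and they proved that the field equations are covariant when the dilaton flux $F_A$ is constant. Algebras with $Z^a=0$ are called Type 1 if $f_b{}^{ba}=0$ and Type 2 otherwise. The latter were studied in \cite{HP23}.

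For Type 1 algebras the most advanced results we know are those of \cite{PH} and its sequel \cite{PH25}. In \cite{PH} many isomorphisms among the bialgebras of \cite{RSclass} were found, but the families $6_a$ and $7_a$ were left unresolved. A rule for non-constant fluxes was proposed there and tested on examples. Most of the resulting backgrounds were recognized as plane waves case by case, while two were only conjectured to be so. In \cite{PH25} the spectators were warped by a function $f(\Delta)$, and it was asked whether functions other than $1$ and $e^\Delta$ are admissible.

We settle these questions. Our main result, Theorem \ref{main}, is an algebraic criterion for a Jacobi--Lie solution to be plural to a plane wave. It holds in every dimension and for every Type 1 algebra. Its proof rests on Theorem \ref{red}, by which a Jacobi--Lie model is a Poisson--Lie model with spectator $\Delta$. We also use the structure theory of metric Lie algebras \cite{KO} and the flatness of homogeneous Ricci-flat Riemannian spaces \cite{AKim,Spiro}. Related classification results for left-invariant generalized Einstein metrics, where there is no scale factor, are given in \cite{CFG}. All geometric statements below are local.

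Section \ref{sec:alg} describes DD$^+$ algebras and their isomorphisms. Section \ref{sec:mod} contains the reduction to Poisson--Lie T-plurality and the transformation of fluxes. The main theorem is proved in Section \ref{sec:pw}, with one lemma deferred to the Appendix. Sections \ref{sec:ex} and \ref{sec:spec} give examples without and with spectators.

\section{Isomorphisms of DD$^+$ algebras}\label{sec:alg}

\subsection{Algebras of arbitrary dimension}

A DD$^+$ algebra $\fd=\fg\oplus\tg$ is a $2D$-dimensional Leibniz algebra with a bilinear form $\ip{\cdot}{\cdot}$ for which the subalgebras $\fg,\tg$ are Lagrangian, i.e.\ maximally isotropic. Its product is given by a three-form $\Omega$ and a vector $Z$ as \cite{FS}
\begin{equation}\label{prod}
\ip{x\circ y}{s}=\Omega(x,y,s)+\ip Zx\ip ys-\ip Zy\ip xs+\ip xy\ip Zs .
\end{equation}
We assume $0\neq Z\in\tg$, so that $Z=Z_aT^a$. Type 1 means that $\tg$ is unimodular. Isomorphisms are required to preserve the form.

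We use the form to identify vectors with one-forms and skew endomorphisms with two-forms. Thus
\[
\ip{\Omega_xy}{s}=\Omega(x,y,s),\qquad (x\wedge y)s=\ip xs\,y-\ip ys\,x ,
\]
and
\begin{equation}\label{trace}
\tr\big((x\wedge y)\,\Omega_s\big)=-2\,\Omega(s,x,y).
\end{equation}

Since $x\circ x=\ip xx Z$, isomorphisms preserve $Z$, and the Leibniz identity gives $Z\circ y=0$. By \eqref{prod} this means $\ip ZZ=0$ and $\Omega_Z=0$. It follows that $\fd/\R Z$ is a Lie algebra and that
\[
\fk=Z^\perp/\R Z
\]
is an ideal in it with an invariant form. The algebra $\fk$ is an ordinary Drinfel'd double of dimension $2D-2$, with Lagrangian subalgebras $\fg\cap Z^\perp$ and $\fh=\tg/\R Z$.

Choose a null vector $L$ with $\ip ZL=1$ and identify $\fk$ with $\{Z,L\}^\perp$. Let $\theta=\Omega_L$ and $\cD=1+\theta$ on $\fk$. Then $\Omega=\Omega|_\fk+Z\wedge\theta$, and for $x,y\in\fk$ the non-zero products are
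\begin{equation}\label{ext}
x\circ y=[x,y]+\ip{\cD x}{y}Z,\qquad L\circ x=-x\circ L=\cD x,\qquad L\circ Z=2Z .
\end{equation}
So $\cD$ is a derivation of $\fk$ with $\ip{\cD x}{y}+\ip x{\cD y}=2\ip xy$. We call such derivations conformal. Formula \eqref{ext} is a conformal analogue of the double extension of Medina and Revoy \cite{MR}.

\begin{proposition}\label{iso}
Two DD$^+$ algebras are isomorphic if and only if there is an isometric isomorphism $\fk\to\hat\fk$ that takes $\cD$ to $\hat\cD$ up to an inner derivation.
\end{proposition}
\begin{proof}
The algebra $\fk$ is canonical. The possible choices of $L$ are $L+s-\frac12\ip ssZ$ with $s\in\fk$, and they replace $\cD$ by $\cD+\ad_s$. By \eqref{ext} the pair $(\fk,\cD)$ determines $\fd$.
\end{proof}

\begin{lemma}\label{kill}
Let a Lie algebra with an invariant non-degenerate form have a conformal derivation. Then the operator $\hat\kappa$ defined by the Killing form, $\kappa(x,y)=\ip{\hat\kappa x}{y}$, is nilpotent, and there are no simple ideals.
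\end{lemma}
\begin{proof}
Derivations are skew for $\kappa$, which gives $[\theta,\hat\kappa]=2\hat\kappa$. Hence $\hat\kappa$ is nilpotent. A simple ideal would be an orthogonal direct summand on which $\hat\kappa$ is invertible.
\end{proof}

\subsection{Type 1 six-dimensional algebras}

We use the names of \cite[Table 2]{PH}. The algebra $\{3|1\}$ is the only one there with non-Abelian $\fk$, so it is not isomorphic to any other. For the rest, Proposition \ref{iso} reduces the problem to conjugacy of $\theta\in\mathfrak{so}(2,2)$ under $O(2,2)$.

After a renumbering of generators, each of these algebras has $2Z=bT^1$, $T_2\circ T_3=0$ and $T^2\circ T^3=\epsilon T^1$. Here $\epsilon=0$ for $\{\cdot|1\}$ and $\epsilon=1$ for $\{\cdot|2\}$. Let $A$ be the action of $T_1$ on the span of $T_2,T_3$, and take $L=2T_1/b$. Write $\fk=\R^2\otimes\R^2$, with the product of the two area forms, by putting
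\[
T_2=e_1\otimes f_1,\quad T_3=e_2\otimes f_1,\quad T^2=e_2\otimes f_2,\quad T^3=-e_1\otimes f_2 .
\]
Then $\theta=\theta_1\otimes1+1\otimes\theta_2$, where
\[
\theta_1=\frac2b\Big(A-\frac12\tr A\Big),\qquad
\theta_2=\begin{pmatrix}\tau&2\epsilon/b\\0&-\tau\end{pmatrix},\qquad \tau=\frac{\tr A}{b}-1 .
\]
A traceless $2\times2$ matrix is of type $0$, Nil (non-zero nilpotent), Hyp$_r$ (eigenvalues $\pm r$) or Ell$_r$ (eigenvalues $\pm ir$), with $r>0$. The type of $\theta_2$ is Hyp$_{|\tau|}$ if $\tau\neq0$. If $\tau=0$, it is $0$ for $\epsilon=0$ and Nil for $\epsilon=1$. The remaining data are in Table \ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Algebra & Type of $\theta_1$ & $-\tau$\\
\hline\hline
$\{1|1\}$, $\{1|2\}$ & $0$ & $1$\\
$\{2|1\}$, $\{2.i|2\}$, $\{2.ii|2\}$ & Nil & $1$\\
$\{4;b|\cdot\}$ & Nil & $(b+2)/b$\\
$\{4.iii;b|2\}$ & Nil & $(b-2)/b$\\
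$\{5;b|\cdot\}$ & $0$ & $(b+2)/b$\\
$\{6_a;b|\cdot\}$ & Hyp$_{2/|b|}$ & $(b+2a)/b$\\
$\{7_a;b|\cdot\}$ & Ell$_{2/|b|}$ & $(b+2a)/b$\\
\hline
\end{tabular}
\caption{Invariants of six-dimensional Type 1 algebras. The algebras $\{3;b|\cdot\}$ are the case $a=1$ of $6_a$. All variants of $6_0$ and $7_0$ are the case $a=0$.\label{tab}}
\end{table}

\begin{proposition}\label{six}
Two algebras in Table \ref{tab} are isomorphic if and only if the unordered pairs of types of $\theta_1,\theta_2$ coincide. The only exception is $\{4;-2|2\}\not\cong\{4.iii;2|2\}$.
\end{proposition}
\begin{proof}
The group $O(2,2)$ is generated by the exchange of the two factors and by the maps $g_1\otimes g_2$ with $\det g_1=\det g_2=\pm1$. The types $0$ and Hyp$_r$ are single $SL(2,\R)$ classes. The types Nil and Ell$_r$ each consist of two classes, which are exchanged when $\det g=-1$. The only invariant besides the pair of types is therefore a relative sign, defined when both matrices are nilpotent or elliptic.

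This happens for $\{7_a;-2a|2\}$, which is the only algebra with its pair of types, and for the two exceptional algebras. These two have equal $\theta_1$ and opposite $\theta_2$.
\end{proof}

For example, the algebras $\{6_a;b|1\}$ and $\{6_a;b|2\}$ with $b\neq-2a$ are classified by the unordered pair $\{2/|b|,\,|b+2a|/|b|\}$. The algebras $7_a$ with $b\neq-2a$ are classified by $|b|$ and $|b+2a|$. If $|b|=a|b+2|$, then $\{6_a;-2a|1\}\cong\{5;b|1\}$ and $\{6_a;-2a|2\}\cong\{4;b|1\}$. We also find $\{4;-2|1\}\cong\{5;-2|2\}$, realized by $T_2\leftrightarrow T^2$, although these two are listed as inequivalent in \cite{PH}.

Duality orbits of the same structure constants were tabulated as seven-dimensional gaugings in \cite{DFM} and compared with some bialgebras in \cite{FS}. Proposition \ref{six} decides isomorphism for the whole Type 1 list.

\section{Jacobi--Lie models and Jacobi--Lie T-plurality}\label{sec:mod}

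\subsection{The scale factor as a spectator}

Let $\dor\cdot\cdot$ be the generalized Lie derivative (Dorfman bracket) on $TM\oplus T^*M$. Sections act on functions through their vector parts. A Jacobi--Lie model is built from a frame $E_x$, linear in $x\in\fd$, and a function $\Delta$ such that \cite{FS}
\begin{equation}\label{frame}
\dor{E_x}{E_y}=-E_{x\circ y},\qquad \ip{E_x}{E_y}=e^{-2\Delta}\ip xy,\qquad E_x\Delta=\ip Zx .
\end{equation}
At the base point $\Delta=0$, and $E_x$ has zero vector part exactly for $x\in\tg$.

The constant generalized metric is a symmetric involution $\cH$ of $\fd$ with eigenspaces $V_\pm$. We write $(x,y)=\ip{\cH x}{y}$. The images of $V_\pm$ under $E$ are the graphs of $\cB\pm\cG$. This is the atomic case. With spectators $\zeta$ one uses a matrix $\cH(\zeta)$ in the frame
\[
f(\Delta)\,\partial_\zeta,\qquad f(\Delta)^{-1}d\zeta,\qquad e^\Delta E_x ,
\]
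where $f=1$ in \cite{PH} and $f$ is the warping function in \cite{PH25}.

For Type 1 algebras the vector parts of the $E_x$ preserve a density $\nu$, the left Haar measure. The dilaton and its flux $F\in\fd$ are given by
\begin{equation}\label{dil}
e^{-2\Phi}\sqrt{|\det\cG|}=e^{-2\varphi-\Delta}\,\nu,\qquad \ip Fx=2E_x\varphi .
\end{equation}
We absorb the spectator-dependent term $\hat d$ of \cite{PH} into $\varphi$. Plural models have the same $\fd$ and $\cH$ and different $\tg$.

Recall that any Lagrangian subalgebra $\fh\subset\fk$ defines a Poisson--Lie frame $e_x$ on the homogeneous space with isotropy algebra $\fh$. It satisfies $\dor{e_x}{e_y}=-e_{[x,y]}$ and $\ip{e_x}{e_y}=\ip xy$, and it preserves a density if $\fh$ is unimodular. No complementary subalgebra is needed for this \cite{KS96,SV}.

\begin{theorem}\label{red}
\textup{(i)} Up to a change of coordinates and a shift of $\cB$ by a closed form, every Jacobi--Lie frame with $Z^a=0$ is
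\begin{equation}\label{split}
E_L=\partial_\Delta,\qquad E_Z=e^{-2\Delta}d\Delta,\qquad E_x=e_{\exp(-\Delta\cD)x}\quad(x\in\fk),
\end{equation}
for any choice of $L$. Hence Jacobi--Lie T-plurality is the Poisson--Lie T-plurality $\fh\to\hat\fh$ in $\fk$, with $\Delta$ as an additional spectator.

\textup{(ii)} Let a Type 1 model, with any spectators and any warping function, solve \eqref{sg1}--\eqref{sg3} with $\varphi=\psi(\zeta,\Delta)$. Then every plural Type 1 model solves them with $\hat\varphi=\psi(\zeta,\hat\Delta)$.
\end{theorem}
\begin{proof}
(i) Put $x_\Delta=\exp(-\Delta\cD)x$. For the frame \eqref{split} we have
\[
\dor{E_x}{E_y}=-e_{[x_\Delta,y_\Delta]}+\ip{\partial_\Delta x_\Delta}{y_\Delta}\,d\Delta=-E_{[x,y]}-\ip{\cD x}{y}E_Z ,
\]
as well as $\dor{E_L}{E_x}=-E_{\cD x}$ and $\dor{E_L}{E_Z}=-2E_Z$. The section $E_Z$ is a closed one-form. Comparison with \eqref{ext} gives \eqref{frame}.

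Now take two frames satisfying \eqref{frame} with the same $\tg$. Their vector parts define transitive local actions of $\fd/\R Z$ with the same isotropy algebra. A local diffeomorphism identifies these actions, and therefore also the functions $\Delta$. The bundle map taking one frame to the other then preserves vector parts, the pairing and the bracket. Such a map is a shift by a closed two-form.

(ii) Equations \eqref{sg1}--\eqref{sg3} can be written using only the generalized fluxes of an orthonormal frame and their derivatives along that frame; see \cite{GMNP} and \cite[Eqs.\ (3.16), (3.17)]{FS}. By (i), such a frame is obtained from $(\partial_\zeta,d\zeta,\partial_\Delta,d\Delta,e_x)$ by a matrix that depends only on $(\zeta,\Delta)$ and is the same for all plural models. The $e_x$ preserve $\nu$. So the fluxes and their derivatives are functions of $(\zeta,\Delta)$ that do not depend on $\fh$.
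\end{proof}

Part (i) means that the classical equivalence of Poisson--Lie plural sigma models applies to these backgrounds. For $Z^a=0$ this answers the question about the string equations of motion raised in \cite{FS}.

From now on \emph{plurality} is understood as in \cite{KS96,SV}: any Lagrangian subalgebra $\hat\fh\subset\fk$ is allowed, and the model is defined by \eqref{split}. It is of Type 1 if $\hat\fh$ is unimodular.

\subsection{Fluxes depending on the scale factor}

Consider an atomic Type 1 model with $F=F(\Delta)$. This includes all constant fluxes. Let a prime denote $d/d\Delta$, and put $\dot F=F+F'$. Since $E_F=2e^{-2\Delta}d\varphi$ and $E_Z$ are one-forms, $\ip FF=\ip FZ=0$. Applying the commutator of $E_x$ and $E_y$ to $\varphi$ and using \eqref{prod}, we get
\begin{equation}\label{bianchi}
\Omega_F=-Z\wedge\dot F .
\end{equation}

The orthonormal frame $e^\Delta E_x$ has fluxes $e^\Delta\Omega$ and $e^\Delta F$ \cite{FS}. We insert them into the flux form of the field equations quoted above. Define
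\[
Y=\cH Z,\qquad A^\sym=\tfrac12(A-\cH A\cH),\qquad Q(x,y)=\tr\big(\Omega_x^\sym\,\Omega_y\big).
\]
The form $Q$ is symmetric. Equations \eqref{sg1} and \eqref{sg2} become
\begin{equation}\label{R}
Q(a_+,a_-)=\Omega(a_-,a_+,\cH F-Y)+\ip Z{a_+}\ip{\dot F}{a_-}+\ip Z{a_-}\ip{\dot F}{a_+}
\end{equation}
for all $a_\pm\in V_\pm$. Equation \eqref{sg3} becomes
\begin{equation}\label{S}
2(Z,\dot F)-(F,F)=\cH^{AB}\tr\Big(\tfrac14\Omega_A\Omega_B-\tfrac1{12}\Omega_A\cH\,\Omega_B\cH\Big).
\end{equation}

\begin{proposition}\label{flux}
Let an atomic Type 1 model solve \eqref{sg1}--\eqref{sg3} with flux $F(\Delta)$. In a plural Type 1 model, $F(\hat\Delta)$ is the flux of a dilaton if and only if $F(0)\in\hat{\tg}$, that is, $\hat F^a(0)=0$. This dilaton solves \eqref{sg1}--\eqref{sg3}.
\end{proposition}
\begin{proof}
By \eqref{bianchi}, $F=p(\Delta)Z+e^{\Delta(\cD-2)}F_0$ with $F_0$ central in $\fk$. In the plural frame $e^{2\Delta}\hat E_F=p\,d\Delta+\hat e_{F_0}$. This is a one-form at the base point exactly when $F_0\in\hat\fh$. As $F_0$ is central, it is then a closed one-form everywhere, and we set it equal to $2\,d\hat\varphi$. Equations \eqref{R} and \eqref{S} do not involve $\fh$.
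\end{proof}

In the examples of \cite{PH} with non-constant flux, the substitution made in the argument of $F_A$ is precisely $\Delta\to\hat\Delta$. Theorem \ref{red} and Proposition \ref{flux} prove that rule in a coordinate-free form.

\section{Atomic Jacobi--Lie models and plane waves}\label{sec:pw}

\begin{theorem}\label{main}
Let an atomic Type 1 Jacobi--Lie model of any dimension have a Lorentzian metric and solve \eqref{sg1}--\eqref{sg3} with a flux depending only on $\Delta$. The model is plural, with the same flux, to a plane wave \eqref{pw} with $u=u(\Delta)$ if and only if
\begin{equation}\label{null}
(Z,Z)=0\qquad\text{and}\qquad (Z,F)=0 .
\end{equation}
If \eqref{null} holds, then:
\begin{enumerate}
\item[\textup{(a)}] $F=p(\Delta)Z$, the algebra $\fk$ is solvable, and $\theta Y=-\lambda Y$ for a suitable $L$ and some $\lambda\in\R$.
\item[\textup{(b)}] In the model itself, $du=e^{-(1+\lambda)\Delta}d\Delta$ is null and covariantly constant, and $\nabla^\mu u\,H_{\mu\nu\rho}=0$.
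\item[\textup{(c)}] The model itself is a plane wave if $D=3$, or if no $\ad_x$ with $x\in\fk$ has a non-zero purely imaginary eigenvalue. This covers all nilpotent $\fk$.
\end{enumerate}
\end{theorem}

Necessity is immediate. By \eqref{frame} and \eqref{dil},
\[
(\nabla\Delta)^2=e^{2\Delta}(Z,Z),\qquad e^{2\Phi}\nabla_\mu\big(e^{-2\Phi}\nabla^\mu\Delta\big)=e^{2\Delta}\big((Z,Z)-(Z,F)\big),
\]
and both left-hand sides vanish for a function of $u$ in \eqref{pw}. In the rest of this section we assume \eqref{null}.

\subsection{The covariantly constant null vector}

Since $E_Z$ is a non-zero one-form, $Z$ lies in neither $V_+$ nor $V_-$. By \eqref{null} both of its components are null. We can therefore choose $L$ so that, with $N=\cH L$, the only non-zero pairings among $Z,Y,L,N$ are
\[
\ip ZL=\ip YN=1 .
\]
We call such a choice \emph{adapted}. Let $S$ be the orthogonal complement of these four vectors, so that $\fk=\R Y\oplus S\oplus\R N$. Because the metric is Lorentzian, $(\cdot,\cdot)$ is positive definite on $S$. We denote the associated norms by $|\cdot|$. For skew endomorphisms of $S$, $A^\sym$ is the symmetric part with respect to this product.

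The maps $\exp(Z\wedge s+Y\wedge\cH s)$ with $s\in S$ commute with $\cH$ and fix $Z$ and $Y$. Hence every null $N\in\fk$ with $\ip YN=1$ comes from an adapted choice. Note also that $Y\notin\fh$, because the vector part of $E_Y$ is proportional to $\nabla\Delta$.

Let $\Omega^S$ be the restriction of $\Omega$ to $S$, and let $\theta_S,\alpha,\rho$ be the $S$-blocks of $\Omega_L,\Omega_N,\Omega_Y$. We decompose
\begin{equation}\label{dec}
\Omega_Y=\rho+Z\wedge h+Y\wedge w+\lambda\,Z\wedge Y,\qquad F=pZ+cY+q ,
\end{equation}
with $h,w,q\in S$. In particular $\theta Y=-\lambda Y-h$.

For any $x\in\fd$ let $\xi$ be the $S$-component of $\Omega_xY$, and let $\Omega^S_x$ be the $S$-block of $\Omega_x$. Since $\Omega_xZ=0$,
\[
\Omega_x=\Omega^S_x+N\wedge\big(\xi+\Omega(x,Y,L)Z+\Omega(x,Y,N)Y\big)+\dots,
\]
where the omitted terms are $Z\wedge s$, $Y\wedge s'$ with $s,s'\in S$, and a multiple of $Z\wedge Y$. This gives
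\begin{align}
\tr\Omega_x^2&=\tr(\Omega^S_x)^2+2\,\Omega(x,Y,N)^2-4\ip\xi{\Omega_xN},\label{t1}\\
-\tr(\Omega_x\cH\Omega_x\cH)&=|\Omega^S_x|^2-2\,\Omega(x,Y,L)^2+4(\xi,\Omega_xL).\label{t2}
\end{align}
The quantity $Q(x,x)$ is half the sum of these two expressions. For $x\in S$ we have $\xi=-\rho x$, and so
\begin{equation}\label{QS}
Q(x,x)=|(\Omega^S_x)^\sym|^2+\ip wx^2-\ip hx^2\qquad\text{if }x\in S,\ \rho x=0 .
\end{equation}

\begin{lemma}\label{one}
The operator $\rho$ commutes with $\cH$, and $F=pZ$. There are adapted choices with $\rho w=0$, and for each of them $h=w=0$.
\end{lemma}
\begin{proof}
\emph{Step 1.} By \eqref{null}, $\dot F$ is orthogonal to $Y$ and $Z$. So \eqref{bianchi} gives
\begin{equation}\label{qq}
\rho q=0,\qquad \ip hq=\ip wq=0,\qquad \Omega^S_q=-c\rho .
\end{equation}
Equation \eqref{R} with $a_+=Y+Z$, and then with $a_-=Y-Z$, says that $Q(Y,x)=-\Omega(Y,\cH q,\cH x)$ for all $x$. Evaluating the left side by \eqref{dec} and \eqref{trace}, we obtain
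\[
\tr(\rho^\sym\Omega_x)=\Omega(Y,w-\cH h,x)-\Omega(Y,\cH q,\cH x).
\]
For $x=Y$ this is $|\rho^\sym|^2=0$, which is the Raychaudhuri equation for the level sets of $\Delta$. Hence $\rho$ commutes with $\cH$ and is semisimple. For $x=L$ and $x=N$ we then get
\begin{equation}\label{hw}
|h|^2=\ip hw-(w,q),\qquad (h,w)=\ip ww-(h,q).
\end{equation}
Taking for $a_\pm$ the two components of $x\in S$ in \eqref{R} gives
\begin{equation}\label{SS}
Q(x,x)-Q(\cH x,\cH x)=2\,\Omega(x,\cH x,\cH q).
\end{equation}
For $x=q$, equations \eqref{QS} and \eqref{qq} turn this into
\begin{equation}\label{Hq}
|(\Omega^S_{\cH q})^\sym|^2+(w,q)^2=(h,q)^2 .
\end{equation}

\emph{Step 2.} A shift of $N$ by $s\in S$ changes $w$ by $\rho s$, so we can arrange $\rho w=0$. Then $\ad_Y=\rho+Y\wedge w$ is the Jordan decomposition of $\ad_Y$ on $\fk$. In particular $Y\wedge w$ is a derivation, so it annihilates $\Omega|_\fk$. On three vectors of $S$ this condition reads $w\wedge\rho=0$. Contraction with $\cH w\in\ker\rho$ gives $|w|^2\rho=0$.

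If $\rho\neq0$, then $w=0$, and $h=0$ by \eqref{hw}. Equation \eqref{Hq} then gives $(\Omega^S_{\cH q})^\sym=0$.

\emph{Step 3.} Suppose $\rho=0$. By \eqref{trace}, $\hat\kappa Y=2\ip wwY$, so $\ip ww=0$ by Lemma \ref{kill}. Apply $\cD$ to $[Y,h]=-\ip whY$ and pair the result with $w$. This gives $\ip wh^2=\ip Y{\cD h}\ip ww=0$.

The subspace $Y^\perp\subset\fk$ is a subalgebra, and it acts on $Y$ through the character $\ip w\cdot$. Therefore $\Omega^S_w=0$. Now \eqref{SS} for $x=w$, and \eqref{Hq} combined with \eqref{hw}, read
\[
|(\Omega^S_{\cH w})^\sym|^2+|w|^4=(h,w)^2,\qquad |(\Omega^S_{\cH q})^\sym|^2+|h|^4=(h,w)^2 .
\]
We add these equations and use $2(h,w)^2\le2|h|^2|w|^2\le|h|^4+|w|^4$. Equality must hold throughout. Thus, for either value of $\rho$,
\[
h=\varepsilon w\quad\text{with }\varepsilon=\pm1,\qquad (\Omega^S_{\cH q})^\sym=0 .
\]

\emph{Step 4.} Put $a=q+\varepsilon\cH q\in V_\varepsilon$ and $a'=L-\varepsilon N\in V_{-\varepsilon}$. Then $\Omega_Ya'=\lambda(Y+\varepsilon Z)$. The operator $\Omega_a^\sym$ is a combination of terms $Z\wedge x$, $Y\wedge s$ with $s\in S$, and $a'\wedge(Y+\varepsilon Z)$. By \eqref{trace} each of them has zero trace against $\Omega_{a'}$. So $Q(a,a')=0$, and \eqref{R} becomes
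\[
0=\varepsilon\,\Omega(a',a,\cH q)+\ip{\dot F}a=-\Omega(a',a,F)+\ip{\dot F}a=2\ip{\dot F}{a}.
\]
In the last equality we used \eqref{bianchi}. Since $\ip qq=\ip FF=0$, this says $(q+q',q)=0$.

On the other hand, \eqref{S} says that $(F,F)=|q|^2$ is constant, so $(q',q)=0$. Hence $q=0$. Then $c=0$, because $E_F$ has zero vector part and $E_Y$ does not. Finally $h=0$ by \eqref{hw}, and therefore $w=0$.
\end{proof}

We can now prove (b). Put $du=e^{-(1+\lambda)\Delta}d\Delta$. By \eqref{split}, the generalized metric maps $du$ to $e_Y$, and $du\pm e_Y=e^{(1-\lambda)\Delta}E_{Z\pm Y}$. For $a\in V_\mp$, the $V_\pm$ component of $a\circ(Z\pm Y)$ is $(1-\lambda)\ip Za(Z\pm Y)$. Hence the $V_\pm$ component of $\dor{E_a}{du\pm e_Y}$ vanishes.

These components are the covariant derivatives for the two metric connections with torsion $\pm H$ \cite{G}. So $du$ is parallel for both connections, which is (b).

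\subsection{The plural plane wave}

The remaining field equations fix the structure of $\fk$. The following lemma is proved in the Appendix.

\begin{lemma}\label{two}
The algebra $\fk$ is solvable, and there is an adapted choice with $h=w=0$ such that
\begin{equation}\label{nf}
\Omega|_\fk=\sum_jx^j\wedge J_j+Y\wedge\alpha .
\end{equation}
The $J_j$ are skew endomorphisms of $S$, extended by zero. They commute with each other and with $\cH$, $\alpha$ and $\theta$, and they are semisimple parts of inner derivations of $\fk$. The $x^j$ span an isotropic subspace annihilated by $\alpha$ and by all $J_j$.

If $\rho=0$, all $x^j$ lie in $S$. If $\rho\neq0$, then $\alpha=0$ and $N\wedge\rho$ is one of the terms of the sum.
\end{lemma}

Together with Lemma \ref{one} this proves (a). We next treat the case in which no $J_j$ is present. The following lemma does not use the field equations.

\begin{lemma}\label{three}
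Let $\fk_0$ have the three-form $Y\wedge\alpha$, with $Y$ null and $\alpha Y=0$. Let $\fh_0\not\ni Y$ be a unimodular Lagrangian subalgebra. Consider a Lorentzian Poisson--Lie model on $(\fk_0,\fh_0)$ with one spectator $u$, whose generalized metric maps $du$ to $e_Y$. If $\varphi$ depends only on $u$, the model is a plane wave.
\end{lemma}
\begin{proof}
Choose $y_0\in\fh_0$ with $\ip{y_0}Y=1$, and put $S'=\{Y,y_0\}^\perp$. The three-form is $Y\wedge\alpha'$ with $\alpha'=\ad_{y_0}$. We have $\fh_0=\R y_0\oplus\tilde\Sigma$ with $\tilde\Sigma$ Lagrangian in $S'$. For any Lagrangian complement $\Sigma$ of $\tilde\Sigma$, the space $\R Y\oplus\Sigma$ is a subalgebra complementary to $\fh_0$.

Parametrize its group by $g=\exp(z+vY)$ with $z\in\Sigma$. In the left-invariant frame, $e_x$ has the components $\mathrm{Ad}_g^{-1}x=\exp(Y\wedge\alpha'z)x$. The passage to the coordinate frame is a map of the same kind. Identifying $Y,\Sigma,\tilde\Sigma,y_0$ with $\partial_v,\partial_i,dz^i,dv$, we therefore have
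\[
e_x=\exp\big(Y\wedge\sigma(z)\big)x ,
\]
where $\sigma(z)\in S'$ is linear in $z$. This map fixes $\partial_v$, $du$ and $\partial_u$, and for $s\in S'$ it acts by
\[
s\mapsto s-\ip\sigma s\,\partial_v,\qquad dv\mapsto dv+\sigma-\tfrac12\ip\sigma\sigma\,\partial_v .
\]

Since $\partial_v\pm du\in V_\pm$, and the generalized metric is positive transversally to these vectors, $V_+$ at $z=0$ has a basis
\[
\partial_v+du,\qquad \partial_i+\cF_{ik}dz^k+\cF_{iu}du,\qquad \partial_u+dv+\cF_{uk}dz^k+\cF_{uu}du ,
\]
with coefficients depending on $u$. Apply $\exp(Y\wedge\sigma)$ and reduce the basis to the same form again. The components $\cF_{ik}$ of $\cF=\cG+\cB$ are unchanged, $\cF_{iu}$ and $\cF_{uk}$ become affine in $z$, and $\cF_{uu}$ becomes quadratic.

A $u$-dependent affine change of $z$ and a quadratic shift of $v$ bring such a metric and torsion to the Brinkmann form \eqref{pw}; see e.g.\ \cite{BO}. The invariant density is $du\,dv\,d^{D-2}z$, so $\Phi=\Phi(u)$.
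\end{proof}

Under either hypothesis of (c) all $J_j$ vanish. For $D=3$ the reason is that the two eigenspaces of $\cH$ in $S$ are one-dimensional. In the other case it is that a non-zero $J_j$ has non-zero imaginary eigenvalues. Theorem \ref{red} and Lemma \ref{three} then give (c).

In general we remove the rotations $J_j$ by a plurality. The idea is similar to the modification of solvable groups in \cite{GW}. If $\rho=0$, first choose $y_0\in\fh$ with $\ip{y_0}Y=1$. Replace $x^j$ by $x^j-\ip{x^j}{y_0}Y$ and $\alpha$ by $\alpha+\sum_j\ip{x^j}{y_0}J_j$. This preserves \eqref{nf} and makes all $x^j$ orthogonal to $y_0$.

In both cases the span $I$ of the $x^j$ is isotropic and central. So
\[
\hat\fh=(\fh\cap I^\perp)+I
\]
is a Lagrangian subalgebra. It does not contain $Y$. Indeed, $y_0\in\hat\fh$ if $\rho=0$, and $N\in\hat\fh$ otherwise. It is also unimodular. To see this, note that $\fh\cap I^\perp$ acts trivially on $I$ and on $\fh/(\fh\cap I^\perp)$, so its traces on $\fh$ and on $\hat\fh$ agree.

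Let $\fk_0$ be the space $\fk$ with the three-form $Y\wedge\alpha$. On $I^\perp$ the two brackets agree modulo $I$, so $\hat\fh$ is a unimodular subalgebra of $\fk_0$ as well. Let $e^0$ be the Poisson--Lie frame of $(\fk_0,\hat\fh)$. The $x^j$ are central in $\fk_0$ and lie in $\hat\fh$, so $e^0_{x^j}=d\vartheta^j$ for functions $\vartheta^j$ vanishing at the base point. Put
\[
\hat e_y=e^0_{\mathcal Ry},\qquad \mathcal R=\exp\Big(-\sum_j\vartheta^jJ_j\Big).
\]
The $J_j$ are derivations of $\fk_0$ that annihilate $I$. The Leibniz rule for the bracket therefore gives $\dor{\hat e_y}{\hat e_s}=-\hat e_{[y,s]}$ with
\[
[y,s]=[y,s]_0+\sum_j\Big(\ip{x^j}yJ_js-\ip{x^j}sJ_jy+\ip{J_jy}sx^j\Big).
\]
This is the bracket \eqref{nf}, so $\hat e$ is the Poisson--Lie frame of $(\fk,\hat\fh)$. It preserves the same density as $e^0$, because $J_jx^j=0$.

The $J_j$ commute with $\cH$ and $\cD$. Hence $\mathcal R$ preserves the $\Delta$-dependent generalized metric defined by \eqref{split}, and the frames $\hat e$ and $e^0$ give the same background. It is a plane wave by Lemma \ref{three}, and it solves \eqref{sg1}--\eqref{sg3} by Proposition \ref{flux}. This completes the proof of Theorem \ref{main}. \qed

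\subsection{The dilaton}

The $uu$ equation is \eqref{R} with $a_\pm=L\pm N$. By \eqref{t1} and \eqref{t2},
\[
Q(L,L)=|\theta_S^\sym|^2+\lambda^2,\qquad Q(N,N)=|\alpha^\sym|^2-\lambda^2 .
\]
The equation therefore reads
\begin{equation}\label{ode}
p'+(1+\lambda)p=\lambda(1+\lambda)+\tfrac12\big(|\theta_S^\sym|^2-|\alpha^\sym|^2\big).
\end{equation}
Conversely, suppose that a Lorentzian Type 1 model has $(Z,Z)=0$, $\Omega|_\fk=Y\wedge\alpha$ and $\theta Y=-\lambda Y$. By Lemma \ref{three} it is a plane wave for any $F=p(\Delta)Z$. So every solution of \eqref{ode} gives a string background that is exact in $\alpha'$.

For $\lambda\neq-1$, the general $p$ is a constant plus a multiple of $e^{-(1+\lambda)\Delta}$. For $\lambda=-1$, it is linear in $\Delta$, and it cannot be constant unless $|\theta_S^\sym|=|\alpha^\sym|$.

\section{Examples of atomic Jacobi--Lie models}\label{sec:ex}

\subsection{Three-dimensional models}

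Let $D=3$ and assume \eqref{null}. Then $S$ is two-dimensional. In the notation of Lemma \ref{three}, unimodularity of $\fh$ forces $\alpha'$ to vanish on the null line $\tilde\Sigma$, hence on all of $S'$. So $\fk$ is Abelian. In particular, $\{3|1\}$ carries no such solution.

The eigenvalues of $\theta$ are $\pm\lambda$ and $\pm\mu$, where $\mu$ is the one induced on $S'/\tilde\Sigma$. By \eqref{split} the transversal metric is proportional to $e^{2\mu\Delta}dz^2$. Thus every three-dimensional solution satisfying \eqref{null} has $H=0$ and
\begin{equation}\label{three-d}
ds^2=2\,du\,dv+K(u)z^2du^2+dz^2,\qquad
K=\begin{cases}\dfrac{\mu(\mu+1+\lambda)}{(1+\lambda)^2u^2},&\lambda\neq-1,\\[2mm] \mu^2,&\lambda=-1.\end{cases}
\end{equation}
Plurality can only preserve or reverse the sign of $\mu$.

The values $\lambda=1$, $\mu=\mp1$ give $u^2K=-\frac14$ and $\frac34$. The values $\lambda=1$, $\mu=\mp(1+4/b)$ give $u^2K=(16-b^2)/4b^2$ and $(b+4)(3b+4)/4b^2$. These are all the metrics in \cite[Table 4]{PH}. For $\{1|1\}$, equation \eqref{ode} gives $p=\frac32+Ce^{-2\Delta}$, which is the non-constant flux found there.

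The case $\lambda=-1$, $\mu=1$ occurs on $\{5;-1|1\}$ with $Y=T_2$. There $ds^2=2\,dx_1dx_2+e^{-x_1}dx_3^2$ and $\Phi=x_1^2/16$, and the flux grows linearly with $\Delta$.

\subsection{Models that are not plane waves}

Neither condition in \eqref{null} follows from the field equations. The algebra $\{5;b|1\}$ with $E_0=\mathrm{diag}(-1,1,1)$ gives, after rescaling coordinates,
\[
ds^2=-dt^2+t^{2k}(dx_2^2+dx_3^2),\qquad \Phi=(k-\tfrac12)\ln t,\qquad k=(b+2)/b .
\]
For $k^2=\frac12$ this is a solution of Mueller \cite{M}. It has constant flux, $(Z,Z)\neq0$ and non-zero scalar curvature.

Next take $\fg=\R^2\oplus\mathfrak{su}(2)$ and Abelian $\tg$. With $u=e^{-2\Delta}$ and the unit three-sphere, we get the solution
\[
ds^2=2\,du\,dv+u\,ds^2_{S^3},\qquad \Phi=-2v+\tfrac38\ln u ,
\]
of the kind studied in \cite{T92}. Its flux is constant and $(Z,Z)=0$, but $(Z,F)\neq0$.

Finally, the plurality in Theorem \ref{main} is needed already for $D=4$. Let $\fg=\R L\ltimes\mathfrak e(2)$, with $\cD=0$ on the rotation and $\cD=1$ on the translations, and let $\tg$ be Abelian. Flat space is a model on this algebra satisfying \eqref{null}. The group $E(2)$ acts on the transversal plane, and its rotation also shifts $v$. By Theorem \ref{red}, non-Abelian duality along $E(2)$ is a Jacobi--Lie plurality. It gives
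\[
ds^2=2\,du\,dv+dr^2+\frac{d\chi^2-du^2}{r^2},\qquad \cB=\frac{du\wedge d\chi}{r^2},\qquad\Phi=-\ln r ,
\]
where we take the base point at $r\neq0$. This background has a covariantly constant null vector, but its scalar curvature is $-4/r^2$. That non-Abelian duals of plane waves can behave in this way was observed in \cite{ST}.

\section{Examples with spectators}\label{sec:spec}

\subsection{Arbitrary warping}

By Theorem \ref{red}(ii), plurality preserves solutions for every warping function $f$. Solutions also exist for every $f$. Write \eqref{three-d} as $2\,du\,dV+a(u)^2dw^2$, and add one spectator with unit metric. The warped model is
\[
ds^2=2\,du\,dV+a^2dw^2+f^{-2}d\zeta^2 .
\]
It solves \eqref{sg1}--\eqref{sg3} whenever $\Phi(u)$ satisfies
\[
2\,\partial_u^2\Phi=a^{-1}\partial_u^2a+f\,\partial_u^2(f^{-1}).
\]
This answers the question posed in \cite{PH25}.

\subsection{Models on $\{3;-2|1\}$}

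Two backgrounds on $\{3;-2|1\}$ with a spectator $t$ were conjectured to be plane waves in \cite[Secs.\ 5.1.1 and 5.2.1]{PH}. With $w_1=x_2+x_3$ and $w_2=\frac12(x_2-x_3)$, both metrics take the form
\[
2\,du\,dV+a^{-2}dw_1^2+a^2dw_2^2,\qquad a=e^{x_1}.
\]
For the first one $u=a$ and $V=-t^2$. For the second one $u=e^a$ and $V=-2t/u$. The substitution
\[
z_1=w_1/a,\qquad z_2=aw_2,\qquad v=V+\frac{\partial_ua}{2a}\,(z_1^2-z_2^2)
\]
brings them to the form \eqref{pw}, with
\[
K=\mathrm{diag}\Big(\frac2{u^2},\,0\Big)\qquad\text{and}\qquad
K=\mathrm{diag}\Big(\frac{\ln u+2}{u^2\ln^2u},\,-\frac1{u^2\ln u}\Big)
\]
respectively. Their dilatons depend only on $u$, so both are exact plane waves.

\section{Conclusions}

A DD$^+$ algebra with $Z^a=0$ is a Drinfel'd double with a conformal derivation, and its models are Poisson--Lie models with spectator $\Delta$. This determines the isomorphisms of the algebras, the transformation of $\Delta$-dependent fluxes and the admissible warpings.

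For Lorentzian atomic solutions with such fluxes, the two conditions \eqref{null} characterize the plurality classes that contain a plane wave with fronts $\Delta=\mathrm{const}$. The atomic examples of \cite{PH} satisfy these conditions, which is why all of them are plane waves.

We have not treated fluxes that depend on other group coordinates, or plane waves whose fronts are not level sets of $\Delta$. It would also be natural to extend Theorem \ref{main} to Type 2 algebras and the Generalized Supergravity Equations.

\section{Appendix -- Proof of Lemma \ref{two}}

\subsection{Transversal equations}

Take an adapted choice with $h=w=0$, so that $\ad_Y=\rho$ on $\fk$. From $\cD Y=(1-\lambda)Y$ we get $[\theta,\rho]=(1-\lambda)\rho$. Taking the trace against $\rho$ shows that $\lambda=1$ if $\rho\neq0$. In either case $\rho$ commutes with $\theta$. It follows that $(\rho x,\theta_Sx)$ is unchanged under $x\to\cH x$.

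For $x\in\fk$ we have $\tr\Omega_x^2=\kappa(x,x)$. So \eqref{SS} and \eqref{t2} give
\begin{equation}\label{A1}
n(x)=n(\cH x)\quad\text{for }x\in S,\qquad n(x):=\kappa(x,x)+|\Omega^S_x|^2 .
\end{equation}
The left side of \eqref{S} vanishes. Its right side is a sum over an orthonormal basis $s_A$ of $S$, plus twice the $(Y,L)$ term. The coefficient of $\tr(\rho\theta_S)$ in it is $\frac12-\frac16-\frac13=0$. What remains is
\begin{equation}\label{A2}
\sum_A\Big(\kappa(s_A,s_A)+\tfrac13|\Omega^S_{s_A}|^2\Big)=0 .
\end{equation}

If $\rho=0$, the vector $Y$ is central in $\fk$, and we put $\fs=Y^\perp/\R Y\cong S$. If $\rho\neq0$, we put $\fs=\fk$. In both cases $\fs$ has a conformal derivation, so by Lemma \ref{kill} it has no simple ideals. A metric Lie algebra without simple ideals has an isotropic ideal $\fii$ such that $\fii^\perp/\fii$ is Abelian \cite{KO}. The ideal $\fii^\perp$ is then nilpotent.

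If $\rho\neq0$, it follows that $Y\notin\fii^\perp$. Since $\ad_Y$ is semisimple, we can choose $N\in\fii$ with $[Y,N]=0$ and $\ip YN=1$. By Lemma \ref{one} this choice again has $h=w=0$.

Decompose $S$ orthogonally as
\[
S=\fii_S\oplus\fa\oplus\fm,\qquad \fii_S=\fii\cap S,\qquad \fm=\cH\fii_S .
\]
All three summands are preserved by $\rho$. The Lie algebra $\fl=\fs/\fii^\perp$ is $\fm$ if $\rho=0$, and $\fm\oplus\R Y$ otherwise. It acts on $\fa\cong\fii^\perp/\fii$ by a representation $\Gamma$. The product $(\cdot,\cdot)$ on $\fm$ defines a locally homogeneous Riemannian space $B$ with transitive algebra $\fl$ and with isotropy $0$ or $\R Y$.

\subsection{Flatness}

Let $m_i$ be an orthonormal basis of $\fm$, and put $\Gamma_i=\Gamma(m_i)$. The three-form $\Omega^S$ has four kinds of components:
\begin{itemize}
\item $f_{ikl}=([m_i,m_k]_\fm,m_l)$ on $\fm\times\fm\times\fii_S$;
\item $\Gamma$ on $\fm\times\fa\times\fa$;
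\item a tensor $\omega$ on $\fm\times\fm\times\fa$;
\item a tensor $\gamma$ on $\fm\times\fm\times\fm$.
\end{itemize}
Their squared norms below are sums over all index values. The form $\kappa$ vanishes on $\fii^\perp$, and $\kappa(x,x)=2\kappa_\fl(x,x)+\tr\Gamma(x)^2$ for $x\in\fm$. For $x\in\fm$, equation \eqref{A1} therefore becomes
\begin{equation}\label{A3}
\Ric^*(x,x)=\tfrac12|\Gamma(x)^\sym|^2+\tfrac12|\omega(x,\cdot,\cdot)|^2+\tfrac14|\gamma(x,\cdot,\cdot)|^2,
\end{equation}
where
\[
\Ric^*(x,x)=\tfrac14\sum_{i,k}([m_i,m_k]_\fm,x)^2-\tfrac12\sum_i|[x,m_i]_\fm|^2-\tfrac12\kappa_\fl(x,x).
\]
For unimodular $\fl$ this is the Ricci tensor of $B$ \cite[7.38]{Besse}.

Put $\Xi=2\sum_i\kappa_\fl(m_i,m_i)+|f|^2+2\sum_i|\Gamma_i^\sym|^2$. The trace of \eqref{A3} and equation \eqref{A2} are
\[
\Xi+2|\omega|^2+|\gamma|^2=0,\qquad \Xi+|\omega|^2+\tfrac13|\gamma|^2=0 .
\]
Hence $\omega=\gamma=0$.

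Define $U\in\fm$ by $(U,x)=\tr_\fl\ad_x$. It is orthogonal to all $[m_i,m_k]_\fm$, and $\rho U=0$. So $\Ric^*(U,U)$ is minus the squared norm of the symmetric part of $\ad_U$ on $\fm$. By \eqref{A3} this part vanishes, and then $|U|^2=\tr\ad_U=0$. Thus $\fl$ is unimodular, and
\[
\Ric(x,x)=\tfrac12|\Gamma(x)^\sym|^2 .
\]
For $x\in\fa$ we have $n(x)=2\sum_i|\Gamma_ix|^2$. Since $\Gamma_i^T=-\cH\Gamma_i\cH$, equation \eqref{A1} gives $\sum_i[\Gamma_i,\Gamma_i^T]=0$.

The representation $\Gamma$ defines an equivariant map $\Psi:B\to GL(\fa)/O(\fa)$, because $\Gamma(Y)$ is antisymmetric. We compute its tension at the origin along the curves generated by the $m_i$. Their accelerations in $B$ add up to zero, as $U=0$. The accelerations of their images add up to $\frac12\sum_i[\Gamma_i,\Gamma_i^T]=0$. So $\Psi$ is harmonic, and its energy density is constant.

The target has non-positive curvature, and the pulled-back metric is $2\Ric$. The Bochner formula of Eells and Sampson \cite{ES} now gives
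\[
0\ge|\nabla d\Psi|^2+2|\Ric|^2 .
\]
Therefore $\Ric=0$ and $\Gamma^\sym=0$. A locally homogeneous Ricci-flat Riemannian space is flat \cite{AKim,Spiro}, so $B$ is flat.

\subsection{Normal form}

The algebra $\fl$ acts transitively on Euclidean space with isotropy of dimension at most one. A semisimple algebra of Euclidean motions has a fixed point, so $\fl$ has no semisimple subalgebra. Thus $\fl$ and $\fk$ are solvable. In particular, $[\fl,\fl]$ acts nilpotently in every representation, and $\Gamma$ vanishes on it.

If $\rho\neq0$, it follows that $Y\notin[\fl,\fl]$. We can then choose $N\in\fii\cong\fl^*$ to be a character of $\fl$. This $N$ is central in $\fk$, so $\alpha=0$ and $\fm$ is an ideal of $\fl$. The previous subsections apply to this choice too.

In both cases $\fm$ is now a Lie algebra with a flat left-invariant metric. By Milnor's theorem \cite[Theorem 1.5]{Milnor}, it is an orthogonal sum $\fb\oplus\fu$, where $\fb$ is Abelian and acts by antisymmetric maps on the Abelian ideal $\fu=[\fm,\fm]$. For $b\in\fb$ the operators $J_b=\Omega^S_b$ commute with each other and with $\cH$, and they annihilate $\fb\oplus\cH\fb$.

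Let $b_j$ be an orthonormal basis of the orthogonal complement of $\{b:J_b=0\}$ in $\fb$. Put $J_j=J_{b_j}$ and $x^j=\cH b_j$. Then
\[
\Omega^S=\sum_jx^j\wedge J_j ,
\]
and the $J_j$ are linearly independent.

We shall use the following fact twice. Suppose the semisimple part of an inner derivation $\ad_b$ generates a torus $T$. Then every derivation is the sum of a $T$-invariant derivation and some $\ad_s$, where $s$ has no $T$-invariant component. Indeed, commutation with $\ad_b$ is invertible on the non-invariant part of the space of derivations, and its image consists of inner derivations.

Suppose first that $\rho=0$. Let $T$ be the torus generated by a generic $J_b$, so that $T$ has the same invariants as all $J_j$ together. Apply the fact to the derivation $\alpha$ of $\fs$. The inner part of $\alpha$ can be removed by a shift of $N$, and then $\alpha$ commutes with the $J_j$. Since $\alpha$ annihilates $\Omega^S$, we have $\sum_j\alpha x^j\wedge J_j=0$. The vectors $\alpha x^j$ are $T$-invariant and the $J_j$ are independent, so $\alpha x^j=0$. On $\fk$ the Jordan decomposition of $\ad_b$ is $J_b-Y\wedge\alpha b$.

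Suppose next that $\rho\neq0$. As an antisymmetric derivation of $\fm$, $\rho$ preserves $\fu$ and $\fb$. Since $\rho b\in[\fl,\fl]$, the operator $J_{\rho b}$ is both nilpotent and antisymmetric, hence zero. Antisymmetry of $\rho$ then gives $\rho b_j=0$, and so $[\rho,J_j]=0$. We add $(N,\rho)$ to the pairs $(x^j,J_j)$, and let $T$ be generated by a generic combination of all of them. These combinations are inner derivations of $\fk$.

In both cases we have obtained \eqref{nf}. It remains to show that $\theta$ is $T$-invariant. By the fact above, $\theta=\theta^0+\ad_s$, where $\theta^0$ is invariant and $s\in S$ has no invariant component. Since $\theta Y=-\lambda Y$, we have $\rho s=0$.

Equation \eqref{R}, with one argument in $S$ and the other equal to $L\pm N$, gives $Q(s,L)=Q(\cH s,N)$. By \eqref{trace} and $h=w=0$, only the $S$-blocks contribute, so
\[
\tr\big((\Omega^S_s)^\sym\theta_S\big)=\tr\big((\Omega^S_{\cH s})^\sym\alpha\big).
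\]
The operators $\Omega^S_s$ and $\Omega^S_{\cH s}$ have no invariant component, while $\theta^0$ and $\alpha$ are invariant. The equation thus reduces to $|(\Omega^S_s)^\sym|^2=0$. Summing over the $x^j$ that lie in $S$, we have
\[
(\Omega^S_s)^\sym=-\tfrac12\sum_j\big(x^j\wedge J_js-b_j\wedge\cH J_js\big).
\]
This vanishes only if all $J_js=0$. Together with $\rho s=0$, this makes $s$ invariant, so $s=0$. \qed

\end{document}
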